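\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[Three manifolds with $\Ric_f^N\geq 0$]{Universal covers of three manifolds
whose Bakry--\'Emery Ricci curvature is non-negative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete three dimensional Riemannian manifolds with a smooth weight whose
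$N$-Bakry--\'Emery Ricci tensor is non-negative for some finite $N$. Nothing is
assumed about the size of the weight, the sectional curvature or the volume growth.
We prove that the universal cover of such a manifold is diffeomorphic to $\Sp^3$,
$\Sp^2\times\R$ or $\R^3$. In particular, no contractible three manifold other than
$\R^3$ carries a smooth complete $\operatorname{CD}(0,N)$ structure, however large
$N$ is. For a constant weight this is due to Schoen--Yau and G.~Liu.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A weighted manifold is a Riemannian manifold $(M^n,g)$ together with a measure
$\mu=e^{-f}\vol$, where $f$ is a smooth function. For $n<N<\infty$ its
$N$-Bakry--\'Emery Ricci tensor is
\[
\Ric_f^N=\Ric+\nabla^2f-\frac{df\otimes df}{N-n}.
\]
We write $\W(n,N)$, $n\geq2$, for the class of weighted $n$-manifolds such that
\begin{itemize}
\item[(a)] $(M,g)$ is connected, complete and without boundary,
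\item[(b)] $\Ric_f^N\geq0$.
\end{itemize}
These are the smooth Riemannian examples of the curvature-dimension condition
$\operatorname{CD}(0,N)$. They occur as quotients and as collapsed limits of higher
dimensional manifolds with $\Ric\geq0$: see \cite{Lo}. The class $\W(n,N)$ grows with
$N$. It is preserved by passing to covers and by scaling $g$ or $\mu$.

Three manifolds with $\Ric\geq 0$ were classified by R.~Hamilton \cite{Ha} in the
closed case, and by R.~Schoen and S.-T.~Yau \cite{SY} and G.~Liu \cite{Li1} in the open
case. A central point in the open case is to rule out manifolds of the following kind.

\begin{exam}[J.H.C.~Whitehead \cite{Wh}]
Let $T_1\subset T_2\subset\dots$ be solid tori such that the core of $T_i$ and a
meridian of $T_{i+1}$ form a Whitehead link. The union of the $T_i$ is a contractible
open three manifold which is not homeomorphic to $\R^3$.
\end{exam}

The proofs in \cite{SY,Li1} rest on the rigidity of complete stable minimal surfaces.
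This rigidity is lost when there is a weight.

\begin{exam}\label{exweight}
This is a weighted variant of an example of P.~Nabonnand \cite{Na}. In cylindrical
coordinates on $\R^3$ let
\[
g=dr^2+\frac{r^2}{1+r^2}\,d\theta^2+\frac{dz^2}{\sqrt{1+r^2}},\qquad e^{-f}=1+r^2 .
\]
The eigenvalues of $4(1+r^2)^2\Ric_f^7$ are $6+r^2$, $6$ and $4+r^2$, so
$\Ric_f^7>0$. Nevertheless the planes $\{z=\text{const}\}$ are totally geodesic and
stable for the weighted area. The scalar curvature is $(8-\frac32r^2)(1+r^2)^{-2}$,
which is negative for large $r$. The example descends to $\R^2\times\Sp^1$, a manifold
which has no complete metric with $\Ric>0$.
\end{exam}

So a weight does allow new topology in dimension three, and one is led to the following
problem. To our knowledge it has been open.

\begin{prob}\label{problem}
Is every contractible manifold in $\W(3,N)$ diffeomorphic to $\R^3$? In particular,
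can the Whitehead manifold belong to $\W(3,N)$ if $N$ is large?
\end{prob}

We solve it for all $N$.

\begin{theo}\label{main}
Let $M\in\W(3,N)$ for some finite $N$. Then the universal cover of $M$ is diffeomorphic
to $\Sp^3$, $\Sp^2\times\R$ or $\R^3$, and in the second case it splits off a line
isometrically. In particular, if $M$ is contractible then it is diffeomorphic to $\R^3$.
\end{theo}

\begin{rema}
The theorem identifies the universal cover. We do not classify the quotients, and we do
not treat the case $N=\infty$.
\end{rema}

As in the work of A.~Cucinotta, M.~Magnabosco and D.~Semola \cite{CMS} on the unweighted
case, we recognise $\R^3$ by its simplicial volume. The simplicial volume $\|M\|$ of an
oriented open manifold is the infimum of the $\ell^1$-norms of its locally finite real
fundamental cycles. Theorem \ref{main} will follow from the next result.

\begin{theo}\label{simp}
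If $M\in\W(3,N)$ is oriented and non-compact, then $\|M\|=0$.
\end{theo}

Two estimates are needed for the proof, and both hold in every dimension. Fix $p\in M$
and let
\[
M_R=\big(M,\;R^{-2}g,\;\mu/\mu(B_R(p)),\;p\big).
\]
An \emph{asymptotic cone} of $M$ is a pointed measured Gromov--Hausdorff limit of a
sequence $M_{R_i}$ with $R_i\to\infty$. The first estimate says that the measure cannot
concentrate at $p$ unless the dimension drops in the limit. Essential dimension is
recalled in Section \ref{methods}.

\begin{theo}\label{volume}
Let $M\in\W(n,N)$, and assume that $M_{R_i}$ converges to a space of essential dimension
at least $n$. Then there is a constant $V$ such that
\[
\mu(B_{\rho R_i}(p))\leq V\rho^n\mu(B_{R_i}(p))
\qquad\text{for all $i$ and all $0<\rho\leq1$.}
\]
\end{theo}

For sets $U\subset W$ we say that $U$ is \emph{virtually nilpotent in} $W$ if the image
of $\pi_1(U,x)\to\pi_1(W,x)$ is virtually nilpotent for every $x\in U$. This property
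survives shrinking $U$ and enlarging $W$. The second estimate is a Margulis lemma for a
whole annulus, in which the loops need not be short.

\begin{theo}\label{annulus}
For all $N$, $V$ and $D>1$ there is an $\ep=\ep(N,V,D)\in(0,\frac1{10D})$ with the
following property. Let $M\in\W(n,N)$ and $p\in M$ satisfy
\begin{equation}\label{cubic}
\mu(B_\rho(p))\leq V\rho^3\mu(B_1(p))\qquad\text{for all }0<\rho\leq1.
\end{equation}
Then $\{1/D<\dist(p,\cdot)<D\}$ is virtually nilpotent in $M\setminus\bar B_\ep(p)$.
\end{theo}

Theorem \ref{main} also has a consequence for manifolds without a weight.

\begin{coro}\label{action}
Let $Y$ be a complete connected manifold of any dimension with $\Ric\geq0$. Let a compact
Lie group $G$ act freely and isometrically on $Y$, with $\dim Y/G=3$. Then the universal
cover of $Y/G$ is diffeomorphic to $\Sp^3$, $\Sp^2\times\R$ or $\R^3$. For instance, the
product of the Whitehead manifold with $G$ has no complete $G$-invariant metric with
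$\Ric\geq0$.
\end{coro}

\section{Previous results}

In \cite{SY} it is proved that a complete open three manifold with $\Ric>0$ is
diffeomorphic to $\R^3$. In \cite{Li1} this is extended to $\Ric\geq0$: the manifold is
$\R^3$, or its universal cover splits.

In \cite{Li2} the minimal surface method is applied to the condition
$\Ric+\nabla^2f\geq0$. A partial classification of three manifolds is obtained under the
assumption that $f$ is bounded. For comparison geometry on weighted manifolds see
\cite{Qi,Lo,WW}.

In \cite{CMS} it is shown that a complete oriented manifold with $\Ric\geq0$ has vanishing
simplicial volume. The open three manifolds which carry an $\RCD(0,3)$ structure are also
classified there, in answer to a question of G.~Besson. This is the work closest to ours.
It concerns the case in which the dimension parameter equals the dimension of the manifold.

In \cite{YZ} it is shown that a contractible three manifold with a complete metric of
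non-negative scalar curvature $\mathrm R$ is diffeomorphic to $\R^3$; the Whitehead
manifold had been excluded in \cite{Wa}. By Example \ref{exweight} this hypothesis can
fail in $\W(3,N)$. The trace of (b) gives only $-(N-3)\Delta+\mathrm R\geq0$, which becomes
weaker as $N$ grows.

In \cite{BD} it is proved that $\RCD(K,N)$ spaces of essential dimension two are
topological surfaces. We make essential use of this.

\section{Methods and structure of the paper}\label{methods}

The plan of constructing an amenable cover of multiplicity three, and then applying
Theorems \ref{FM} and \ref{BF} below, is taken from \cite{CMS}. The cover is built there
in one of two ways. If the volume growth is Euclidean, the asymptotic cones are metric
cones, and annuli can be used. Otherwise the Riemannian volume of large balls is small,
and so is the Urysohn width. When $N>3$ this alternative is not available. The Riemannian
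volume ratio is no longer monotone, and the volume cone theorem does not apply.

We instead sort the scales $R$ one at a time, according to whether or not $M_R$ is close
to a space of essential dimension at most two. If it is, \cite{BD} gives a cover of
multiplicity three by small sets. If it is not, Theorem \ref{volume} gives \eqref{cubic},
and by Theorem \ref{annulus} the whole annulus at that scale can serve as one member of
the cover.

Theorem \ref{volume} is proved in Section \ref{secvol}, by means of a quantity which is
monotone along geodesics. Theorem \ref{annulus} is proved in Sections \ref{secheat} and
\ref{secgroups}. The difficulty is that the universal cover of $M\setminus\bar B_\ep(p)$
is incomplete, so that volume comparison does not apply to its large balls. We use the
heat equation in its place. By \eqref{cubic}, Brownian motion reaches the removed ball
with probability $O(\ep)$. The gradient of a bounded solution is $O(1/\ep)$ there, and a
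power of the gradient less than one is a subsolution up to a bounded error. So the removed
ball has almost no effect, and the Li--Yau inequality holds on the cover. In Section
\ref{seccover} we assemble the cover, and in Section \ref{secapp} we deduce the remaining
results. Standard comparison estimates are collected in Appendix \ref{app}.

We now state the results which we quote. Every member of $\W(n,N)$ is an $\RCD(0,N)$ space.
Convergence always means pointed measured Gromov--Hausdorff convergence, with unit balls
normalised to have measure one.

\begin{theo}\label{rcd}
Let $N<\infty$.
\begin{enumerate}
\item The class of normalised pointed $\RCD(0,N)$ spaces is precompact, and limits are
$\RCD(0,N)$ spaces \cite{GMS}.
\item Each $\RCD(0,N)$ space has an \emph{essential dimension} $k$: at almost every point
its blow-ups converge to $\R^k$ \cite{BS}. The essential dimension is lower semicontinuous
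under convergence \cite{Ki}.
\item If $k=1$ \cite{KL} or $k=2$ \cite{BD}, the space is a topological $k$-manifold,
possibly with boundary.
\item {\rm(\cite{CC1}, \cite[Section 3]{BPS})} Let $\delta>0$. If a normalised $\RCD(0,N)$
space with base point $z$ is close enough to $\R^k$, then there are harmonic functions
$u_1,\dots,u_k$ on $B_2(z)$ with
\[
|\nabla u_a|\leq C(N),\qquad \int_{B_2(z)}|\nabla^2u_a|^2\leq\delta,\qquad
\int_{B_2(z)}|\langle\nabla u_a,\nabla u_b\rangle-\delta_{ab}|\leq\delta .
\]
\end{enumerate}
\end{theo}

\begin{theo}[Breuillard--Green--Tao {\cite[Section 11]{BGT}}]\label{BGT}
For every $d>0$ there is an $m_0(d)$ with the following property. Let $S$ be a finite
symmetric subset of a group, with $1\in S$. If $|S^m|\leq m^d|S|$ for one integer
$m\geq m_0(d)$, then $S$ generates a virtually nilpotent group.
\end{theo}

The next statement is a special case of Gromov's vanishing theorem, since virtually
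nilpotent groups are amenable.

\begin{theo}[Gromov \cite{Gr}, Frigerio--Moraschini {\cite[Corollary 11]{FM}}]\label{FM}
Let $M$ be a smooth oriented open $n$-manifold. Let $\{U_i\}$ be a countable cover by
relatively compact open sets, no $n+1$ of which meet. Assume that there is a locally finite
family of open sets $W_i\supset U_i$ with compact complements, such that each $U_i$ is
virtually nilpotent in $W_i$. Then $\|M\|=0$.
\end{theo}

\begin{theo}[Bargagnati--Frigerio \cite{BF}]\label{BF}
A contractible open three manifold with $\|M\|=0$ is homeomorphic to $\R^3$.
\end{theo}

Throughout, $w=e^{-f}$ is the weight and $L=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$
is the weighted Laplacian. The letter $C$ denotes positive constants which depend only on
$N$, unless other arguments are shown.

\section{Bounding the measure of balls in terms of the weight}\label{secvol}

In this section $n$ is arbitrary and $M\in\W(n,N)$. The first lemma comes from integrating
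the Riccati inequality against a power of the distance, a device familiar from \cite{WW}.

\begin{lemm}\label{inverse}
For every $x\in M$ and $s>0$ there is a $\sigma$-compact set $E\subset B_s(x)$ with
\[
\mu(E)\geq2^{-N}\mu(B_{2s}(x))\qquad\text{and}\qquad
\int_E\frac{d\vol}{w}\leq\frac{Cs^n}{w(x)} .
\]
\end{lemm}

\begin{proof}
Write $d\vol=J(t,\xi)\,dt\,d\xi$ in polar coordinates at $x$, for $t$ less than the cut
distance $c(\xi)$. Let
\[
E=\{\exp_x(t\xi):\ 0\leq t<s,\ 2t\leq c(\xi)\}.
\]
Fix $\xi$, and set $h=(\log J)'$ and $H=(\log wJ)'$. The Riccati equation and (b) give
\begin{equation}\label{riccati}
H'\leq-\frac{h^2}{n-1}-\frac{(H-h)^2}{N-n}\leq-\frac{H^2}{N-1}.
\end{equation}
So $(wJ)^{1/(N-1)}$ is positive and concave on $(0,c(\xi))$. For $2t<c(\xi)$ this implies
\begin{equation}\label{concave}
(wJ)(t)\geq2^{1-N}(wJ)(2t)\qquad\text{and}\qquad tH(t)\geq-(N-1).
\end{equation}
Integrating the first inequality gives the lower bound for $\mu(E)$.

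Now consider
\[
\Phi(t)=tH+\log\frac{J}{w\,t^{n-1}} .
\]
Since $(\log(J/w))'=2h-H$, the first inequality in \eqref{riccati} gives
\[
\Phi'=tH'+2h-\frac{n-1}t\leq-\frac t{n-1}\Big(h-\frac{n-1}t\Big)^2\leq0 .
\]
Also $\Phi(t)\to n-1-\log w(x)$ as $t\to0$. With the second inequality in \eqref{concave}
we get $J/w\leq e^{N+n-2}\,t^{n-1}/w(x)$ for $2t<c(\xi)$. Integration over $E$ completes
the proof.
\end{proof}

\begin{lemm}\label{bishop}
For all $p\in M$ and $\rho>0$ we have $\mu(B_\rho(p))\leq C\rho^n\sup_{B_\rho(p)}w$.
\end{lemm}

\begin{proof}
Since $\int_Ew^{-1}d\vol=\int_Ew^{-2}d\mu$, Lemma \ref{inverse} gives
\begin{equation}\label{square}
w(x)\,\mu(B_{2s}(x))\leq Cs^n\sup_{B_s(x)}w^2 .
\end{equation}
Let $\Theta=\rho^{-n}\mu(B_\rho(p))$ and $\rho_k=2^{-k}\rho$, and let $S_k$ be the maximum
of $w$ on $\bar B_{\rho_k}(p)$. Apply \eqref{square} with $s=\rho_{k+1}$, at a point
$x\in\bar B_s(p)$ where $w(x)=S_{k+1}$. Then $B_s(x)\subset B_{\rho_k}(p)$, and
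\[
\mu(B_{2s}(x))\geq\mu(B_s(p))\geq2^{-N(k+1)}\mu(B_\rho(p))
\]
by \eqref{BG}. Hence $\Theta S_{k+1}\leq C2^{Nk}S_k^2$. The numbers
$\sigma_k=\log(S_k/\Theta)$ therefore satisfy
\[
\sigma_k\geq\tfrac12\sigma_{k+1}-C(k+1).
\]
They are all at least $\log(w(p)/\Theta)>-\infty$. Iterating, we find
$\sigma_0\geq-C\sum_k2^{-k}(k+1)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
We work in the rescaled manifolds $M_{R_i}$. Denote their measures by $\mu_i=w_i\vol_i$
and their limit by $(X,d,\mathfrak m,o)$. By Lemma \ref{bishop} it is enough to bound
$\sup_{B_1(p)}w_i$ independently of $i$.

Suppose that $w_i(x_i)\to\infty$ along a subsequence, with $x_i\in B_1(p)$. Let
$E_i\subset B_2(p)$ be the set given by Lemma \ref{inverse} for $x_i$ and $s=1$. Then
$2^{-N}\leq\mu_i(E_i)\leq2^N$, while
\begin{equation}\label{volzero}
\vol_i(E_i)^2\leq\mu_i(E_i)\int_{E_i}\frac{d\vol_i}{w_i}\leq\frac C{w_i(x_i)}\to0 .
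\end{equation}
We show that this is impossible, by an argument related to the generalised volume
convergence theorem of \cite{CC2}.

After passing to a further subsequence, $1_{E_i}\mu_i$ converges weakly to
$\chi\mathfrak m$, where $0\leq\chi\leq1$ and $\int\chi\,d\mathfrak m>0$. As $\mathfrak m$
is doubling, there is a Lebesgue point $z$ of $\chi$ with $\beta:=\chi(z)>0$ at which the
blow-ups of $X$ converge to $\R^k$, $k\geq n$. Let $z_i\to z$, and let $\delta\in(0,1)$.
We rescale about $z_i$ by a large factor which does not depend on $i$, and normalise the
measure of $B_1(z_i)$ to be one. It remains true that $\vol_i(E_i)\to0$. For large $i$ we
now have
\[
\mu_i(E_i\cap B_1(z_i))\geq\beta/2,
\]
and there is a map $u=(u_1,\dots,u_n):B_2(z_i)\to\R^n$ with $Lu_a=0$ which satisfies the
estimates of Theorem \ref{rcd}(4).

Let $G_{ab}=\langle\nabla u_a,\nabla u_b\rangle$, and let $G^*$ be the cofactor matrix of
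$G$. Let $0\leq\psi\leq1$ be a $2$-Lipschitz function with compact support in $B_2(z_i)$
which equals $1$ on $B_1(z_i)$. Define the measure $\nu=u_*(\psi\det G\,\mu_i)$ on $\R^n$.
For $\zeta\in C_c^\infty(\R^n)$ we have
\[
\Big\langle\nabla(\zeta\circ u),\sum_bG^*_{ab}\nabla u_b\Big\rangle
=(\partial_a\zeta)(u)\det G .
\]
Multiplying by $\psi$ and integrating by parts, we get
\[
\Big|\int\partial_a\zeta\,d\nu\Big|
\leq C\sup|\zeta|\int_{B_2(z_i)}\big(|\nabla\psi|+|\nabla^2u|\big)\,d\mu_i
\leq C\sup|\zeta| .
\]
So $\nu$ has a compactly supported density of total variation at most $C$. By the Sobolev
inequality its norm in $L^{n/(n-1)}(\R^n)$ is at most $C$. The set
$F=u(E_i\cap B_1(z_i))$ has Lebesgue measure at most $C\vol_i(E_i)$, because
$|\nabla u|\leq C$ and $\dim M=n$. Therefore
\[
\frac\beta2-C\delta\leq\int_{E_i\cap B_1(z_i)}\det G\,d\mu_i\leq\nu(F)
\leq C\vol_i(E_i)^{1/n}.
\]
If $\delta$ was chosen with $C\delta\leq\beta/4$, this contradicts \eqref{volzero}.
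\end{proof}

\section{Heat flow on the cover of a punctured manifold}\label{secheat}

In this section $M$, $p$, $V$ and $D$ are as in Theorem \ref{annulus}, and
$\mu(B_1(p))=1$. We write $r=\dist(p,\cdot)$ and $c=1/(10D)$. We fix a point $x$ with
$1/D<r(x)<D$, so that $r(x)>10c$. No constant below depends on $M$ or $x$.

Let $Z$ be the diffusion on $M$ generated by $L$, and let $\tau_\rho$ be the first time at
which $r(Z)\leq\rho$.

\begin{lemm}\label{hit}
Let $0<a\leq1$ and $T\geq1$. If $r(y)\geq a$ and $\rho\leq a/4$, then
\[
\Prob_y(\tau_\rho\leq T)\leq C(N,V,a,T)\,\rho .
\]
\end{lemm}

\begin{proof}
For $z\in B_{2\rho}(p)$ we have $\dist(y,z)\geq a/2$, and
$\mu(B_{\sqrt t}(z))\geq2^{-N}\min(1,t^{N/2})$ by \eqref{BG}. So \eqref{gauss} bounds the
heat kernel $p_t(y,z)$ by $C(N,a)$ for all $t>0$. By \eqref{cubic}, the expected time which
$Z$ spends in $B_{2\rho}(p)$ before time $T+1$ is at most $C(N,V,a,T)\rho^3$.

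On the other hand, once $Z$ has reached $\bar B_\rho(p)$, it stays in $B_{2\rho}(p)$ for a
further time $\rho^2/(4N)$ with probability at least $\frac12$. This follows from
\eqref{exit} and the strong Markov property. So the same expected time is at least
$\Prob_y(\tau_\rho\leq T)\,\rho^2/(8N)$.
\end{proof}

For $0<\ep<c$, let $U$ be the component of $M\setminus\bar B_\ep(p)$ which contains $x$.
Let $\hat U$ be its universal cover, with the lifted metric and weight, and let $\hat x$ be
a lift of $x$. We denote the lift of $r$ by $r$ as well. A ball $B_s(y)\subset\hat U$ has
compact closure if $s<r(y)-\ep$, so the local estimates of Appendix \ref{app} hold on it.

The diffusion on $\hat U$ is the lift of $Z$, and it is defined up to the time $\tau_\ep$.
In particular Lemma \ref{hit} holds on $\hat U$ for $\rho>\ep$. We use the maximum principle
in the following form.

\begin{lemm}\label{max}
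Let $\rho>\ep$ and $v_0,v_1,b\geq0$. Let $v$ be smooth on $\hat U\times[0,T]$ and bounded
above on $\{r\geq\rho\}\times[0,T]$. Assume that $(\partial_t-L)v\leq b$, that
$v(\cdot,0)\leq v_0$, and that $v\leq v_1$ where $r=\rho$. Then
\[
v(y,t)\leq v_0+bT+v_1\Prob_y(\tau_\rho\leq T)\qquad\text{for }r(y)\geq\rho,\ 0\leq t\leq T .
\]
\end{lemm}

\begin{proof}
The process $v(Z_s,t-s)+bs$, stopped at $\min(t,\tau_\rho)$, is a local submartingale. It
is bounded above, so it is a submartingale. Compare its initial and final expectations.
\end{proof}

Choose $\phi\in C_c^\infty(B_c(\hat x))$ with $0\leq\phi\leq1$, $|\nabla\phi|\leq4/c$, and
$\phi=1$ on $B_{c/2}(\hat x)$. Let $P_t$ be the minimal (Dirichlet) heat semigroup of $L$ on
$\hat U$, and set
\[
F(\cdot,t)=\int_0^tP_s\phi\,ds .
\]
This function is smooth on $\hat U\times[0,\infty)$, and
\begin{equation}\label{F}
(\partial_t-L)F=\phi,\qquad0\leq F\leq t,\qquad|LF|=|P_t\phi-\phi|\leq1 .
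\end{equation}
The point of the next lemma is that $K$ does not depend on $\rho$.

\begin{lemm}\label{gradient}
For each $T\geq1$ there is a $K=K(N,D,T)$ with the following property. If $0<\rho\leq c$
and $\ep\leq\ep_0(N,V,D,T,\rho)$, then $|\nabla F|\leq K$ on $\{r\geq\rho\}\times[0,T]$.
\end{lemm}

\begin{proof}
Let $\kappa=\frac1{2(N-1)}$ and $q=1+|\nabla F|^2$. We first derive a refined Kato
inequality, as in Yau's gradient estimate \cite{Ya}. At a point where $\nabla F\neq0$,
choose an orthonormal basis with $e_1=\nabla F/|\nabla F|$. By \eqref{bochner} and the
Cauchy--Schwarz inequality,
\[
\Gamma_2(F)\geq F_{11}^2+2\sum_{j>1}F_{1j}^2+\frac{(LF-F_{11})^2}{N-1}.
\]
We have $(LF-F_{11})^2\geq\frac12F_{11}^2-1$ by \eqref{F}, and
$|\nabla q|^2\leq4q\sum_jF_{1j}^2$. Hence
\[
\Gamma_2(F)\geq(1+\kappa)\frac{|\nabla q|^2}{4q}-1 .
\]
This also holds where $\nabla F=0$, since there $\nabla q=0$. It follows that
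\[
(\partial_t-L)q=-2\Gamma_2(F)+2\langle\nabla F,\nabla\phi\rangle
\leq-\frac{1+\kappa}2\,\frac{|\nabla q|^2}q+2+\frac8c\,q^{1/2}.
\]
Put $\beta=(1-\kappa)/2$ and $v=q^\beta$. As $1-\beta=(1+\kappa)/2$, $\beta<\frac12$ and
$q\geq1$, we get
\begin{equation}\label{sub}
(\partial_t-L)v=\beta q^{\beta-1}\Big((\partial_t-L)q+(1-\beta)\frac{|\nabla q|^2}q\Big)
\leq\frac5c .
\end{equation}

Next we need a rough bound for $v$. Assume $\ep\leq\rho/8$. Let $r(y)\geq2\ep$ and
$y\notin B_{2c}(\hat x)$. Then $B_{\ep/2}(y)$ has compact closure and does not meet the
support of $\phi$. On this ball $F$, extended by zero to negative times, is a smooth
solution of the heat equation. So \eqref{bernstein} gives
\[
|\nabla F|(y,t)\leq CT/\ep\qquad\text{for }0\leq t\leq T .
\]
This applies in particular when $r(y)=2\ep$, since $r>8c$ on $B_{2c}(\hat x)$. The set
$\bar B_{2c}(\hat x)\times[0,T]$ is compact, so $v$ is bounded on all of
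$\{r\geq2\ep\}\times[0,T]$.

Now apply Lemma \ref{max} with radius $2\ep$, using \eqref{sub} and $v(\cdot,0)=1$. Then
apply Lemma \ref{hit} with $a=\rho$. For $r(y)\geq\rho$ this gives
\[
v(y,t)\leq1+\frac{5T}c+\Big(\frac{CT}\ep\Big)^{1-\kappa}\Prob_y(\tau_{2\ep}\leq T)
\leq1+\frac{5T}c+C(N,V,\rho,T)\,\ep^\kappa .
\]
The last term is at most $1$ when $\ep$ is small. So we may take
$K=(2+5T/c)^{1/(1-\kappa)}$.
\end{proof}

For $\delta\in(0,1)$ define
\begin{equation}\label{u}
u(\cdot,t)=\delta+F(\cdot,t+1)-F(\cdot,t)=\delta+\int_t^{t+1}P_s\phi\,ds .
\end{equation}
Then $\partial_tu=Lu$, $u\geq\delta$ and $|\partial_tu|\leq1$. Let $t_0=c^2/(32N)$. By
\eqref{exit} we have $P_s\phi(\hat x)\geq\frac12$ for $s\leq2t_0$, and so
\begin{equation}\label{start}
u(\hat x,t_0)\geq t_0/2 .
\end{equation}
We now prove the inequality of Li and Yau \cite{LY} for $u$. We use the linear form of
their argument (compare \cite{BL}), so that Lemma \ref{max} applies.

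\begin{lemm}\label{liyau}
Let $T\geq1$ and $\delta\in(0,1)$. If $\ep\leq\ep_1(N,V,D,T,\delta)$, then
\[
|\nabla\log u|^2-\partial_t\log u\leq\frac Nt\qquad\text{on }\{r\geq5c\}\times[t_0,T].
\]
\end{lemm}

\begin{proof}
Let $z=|\nabla u|^2/u-\partial_tu=-uL\log u$. By \eqref{bochner},
\[
(\partial_t-L)z=-2u\,\Gamma_2(\log u)\leq-\frac{2z^2}{Nu}.
\]
So the function $Q=t^2z-\frac N2tu$, which vanishes at $t=0$, satisfies
\[
(\partial_t-L)Q\leq2tz-\frac{2t^2z^2}{Nu}-\frac N2u=-\frac2{Nu}\Big(tz-\frac N2u\Big)^2\leq0 .
\]
Let $K=K(N,D,T+1)$ be the constant of Lemma \ref{gradient}, and let
$K'=T^2(4K^2/\delta+1)$. By Lemma \ref{hit} there is a $\rho=\rho(N,V,D,T,\delta)\leq c$
such that
\[
K'\,\Prob_y(\tau_\rho\leq T)\leq\tfrac N2t_0\delta\qquad\text{whenever }r(y)\geq5c .
\]
Set $\ep_1=\ep_0(N,V,D,T+1,\rho)$. If $\ep\leq\ep_1$, then $|\nabla u|\leq2K$ on
$\{r\geq\rho\}\times[0,T]$, and so $Q\leq K'$ there. Lemma \ref{max} gives
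$Q\leq\frac N2t_0\delta\leq\frac N2tu$ on $\{r\geq5c\}\times[t_0,T]$. That is,
$z/u\leq N/t$.
\end{proof}

\section{Fundamental groups of balls and annuli}\label{secgroups}

We begin with the usual Margulis lemma. For $\Ric\geq0$ a stronger form is proved in
\cite{KW}. The short deduction from Theorem \ref{BGT} follows \cite{BGT}; see also the
appendix of \cite{CMS}.

\begin{lemm}\label{margulis}
There is a $\sigma=\sigma(N)\in(0,1)$ such that $B_{\sigma s}(y)$ is virtually nilpotent in
$B_s(y)$, for all $M\in\W(n,N)$, $y\in M$ and $s>0$.
\end{lemm}

\begin{proof}
Fix an integer $m\geq\max(3,m_0(2N))$, and let $\sigma=1/(4m+2)$. Let $\hat y$ be a lift of
$y$ to the universal cover of $B_s(y)$. Let $S$ be the finite set of deck transformations
which move $\hat y$ by at most $2\sigma s$. The group generated by $S$ contains the image of
$\pi_1(B_{\sigma s}(y),y)$.

Choose a maximal family $\gamma_1,\dots,\gamma_J\in S^m$ such that the points
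$\gamma_j\hat y$ are more than $2\sigma s$ apart. Then $S^m\subset\bigcup_j\gamma_jS$. The
balls $B_{\sigma s}(\gamma_j\hat y)$ are disjoint, have the same measure as
$B_{\sigma s}(\hat y)$, and lie in $B_{s/2}(\hat y)$. So $J\leq(2m+1)^N\leq m^{2N}$ by
\eqref{BG}, and Theorem \ref{BGT} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{annulus}]
We keep the notation of Section \ref{secheat}, and identify $\pi_1(U,x)$ with the deck group
of $\hat U$. Let $A$ be the component of $\{1/D<r<D\}$ which contains $x$.

By \eqref{BG}, $A$ is covered by at most $C(N,D)$ balls of radius $c$ with centres in $A$.
These balls lie in $\{r>9c\}$. As $A$ is connected, every point of $A$ can be joined to $x$
by a path of length at most $C(N,D)$ in their union. We subdivide a loop in $A$ and join the
division points to $x$ by such paths. This shows that for some $\ell=\ell(N,D)\geq2c$ the
image of $\pi_1(A,x)$ lies in the group generated by
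\[
S=\{\text{classes of loops at $x$ of length at most $\ell$ which lie in }\{r\geq5c\}\}.
\]
The set $S$ is symmetric and contains $1$. It is finite, because these loops have bounded
length and stay in a compact subset of $U$. It contains every $\gamma$ with
$\dist(\hat x,\gamma\hat x)<2c$.

We now fix the constants, in the following order. Let
\[
c_1=\frac{t_0}2\Big(\frac{t_0}2\Big)^Ne^{-\ell^2/4}.
\]
Choose an integer $m\geq\max(2/c_1,\,m_0(2N+1))$, and set $T=m^2+1$ and
$\delta=\frac12c_1m^{-2N}$. All of these depend only on $N$ and $D$. Finally choose $\ep<c$
so that Lemma \ref{liyau} holds for $T$ and $\delta$.

Let $\gamma\in S^m$. Then $\hat x$ is joined to $\gamma\hat x$ by a path $\eta$ of length at
most $m\ell$ in $\{r\geq5c\}\subset\hat U$. Parametrise it on $[t_0,T]$ with constant speed.
By Lemma \ref{liyau},
\[
\frac d{dt}\log u(\eta(t),t)\geq|\nabla\log u|^2-\frac Nt-|\nabla\log u|\,|\eta'|
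\geq-\frac Nt-\frac{|\eta'|^2}4 .
\]
We integrate this and use \eqref{start}, $T-t_0\geq m^2$ and $T\leq2m^2$. The result is
\[
u(\gamma\hat x,T)\geq\frac{t_0}2\Big(\frac{t_0}T\Big)^Ne^{-\ell^2/4}\geq c_1m^{-2N}=2\delta .
\]
By \eqref{u} this means
\begin{equation}\label{lower}
\int_T^{T+1}P_s\phi(\gamma\hat x)\,ds\geq\delta\qquad\text{for all }\gamma\in S^m .
\end{equation}

Choose a maximal family $\gamma_1,\dots,\gamma_J\in S^m$ such that the points
$\gamma_j\hat x$ are at least $2c$ apart. Then $S^m\subset\bigcup_j\gamma_jS$. The functions
$\phi\circ\gamma_j^{-1}$ have disjoint supports, so their sum is at most $1$. The semigroup
commutes with deck transformations, and hence
\[
\sum_jP_s\phi(\gamma_j^{-1}\hat x)=P_s\Big(\sum_j\phi\circ\gamma_j^{-1}\Big)(\hat x)\leq1 .
\]
Since $\gamma_j^{-1}\in S^m$, \eqref{lower} gives $J\delta\leq1$. Thus
\[
|S^m|\leq\frac2{c_1}m^{2N}|S|\leq m^{2N+1}|S| .
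\]
By Theorem \ref{BGT} the group generated by $S$ is virtually nilpotent, and so is the image
of $\pi_1(A,x)$.
\end{proof}

\section{Covers of multiplicity three in dimension three}\label{seccover}

In this section $M\in\W(3,N)$ is non-compact, $p\in M$ is fixed, and $r=\dist(p,\cdot)$. Let
$\mathcal C$ be the set of asymptotic cones of $M$ whose essential dimension is at most two.
It may be empty. It is compact by Theorem \ref{rcd}(1),(2). Its elements have covering
dimension at most two by Theorem \ref{rcd}(3).

\begin{defi}
An \emph{$(\alpha,\lambda)$-family at scale $R$} is a finite family of open subsets of $M$
such that
\begin{itemize}
\item each has diameter at most $\alpha R$,
\item no four of them meet,
\item every ball $B_{\lambda R}(y)$ with $r(y)\leq2R$ lies in one of them.
\end{itemize}
\end{defi}

\begin{lemm}\label{thin}
For each $\alpha\in(0,1)$ there are a $\lambda>0$ and an open neighbourhood $\mathcal N$ of
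$\mathcal C$ such that an $(\alpha,\lambda)$-family at scale $R$ exists whenever
$M_R\in\mathcal N$.
\end{lemm}

\begin{proof}
By compactness it is enough to find $\lambda$ and a neighbourhood for a single
$(X,o)\in\mathcal C$. The ball $\bar B_4(o)$ is compact and has dimension at most two. So it
is the union of finitely many compact sets $K_j$ of diameter at most $\alpha/2$, no four of
which meet. Choose $\lambda<\alpha/6$ so small that no point of $X$ is within $2\lambda$ of
four of them.

If $M_R$ is close enough to $X$, there is a map $\Psi$ from the ball $B_3(p)$ of $M_R$ to
$X$, with $\Psi(p)=o$, which changes distances by less than $\lambda$. Take the open
$\lambda$-neighbourhoods in $M_R$ of the sets $\Psi^{-1}(K_j)\cap\bar B_2(p)$. They have
diameter at most $\alpha/2+3\lambda\leq\alpha$. If $y$ lay in four of them, then $\Psi(y)$
would be within $2\lambda$ of four of the $K_j$. The last condition holds because $\Psi$
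maps $\bar B_2(p)$ into $\bar B_4(o)$.
\end{proof}

Let $\alpha_1=\min(\sigma/8,1/100)$, with $\sigma$ from Lemma \ref{margulis}. Lemma
\ref{thin} gives $\lambda_1$ and $\mathcal N_1$. Let $\alpha_2=\min(\alpha_1,\lambda_1)/10$,
which in turn gives $\lambda_2$ and $\mathcal N_2$. Put $R_j=e^j$. We call an integer
$j\geq1$ \emph{thin} if $M_{R_j}\in\mathcal N_1\cap\mathcal N_2$, and \emph{thick} otherwise.

\begin{lemm}\label{thick}
There is an $\ep\in(0,\frac1{30})$ such that, for every thick $j\geq1$, the annulus
$\{R_j/3<r<3R_j\}$ is virtually nilpotent in $M\setminus\bar B_{\ep R_j}(p)$.
\end{lemm}

\begin{proof}
Let $V_j$ be the least constant for which \eqref{cubic} holds in $M_{R_j}$. It is finite by
Lemma \ref{bishop}. Suppose that $V_j\to\infty$ along a sequence of thick indices. A
subsequence of these $M_{R_j}$ converges to an asymptotic cone outside the open set
$\mathcal N_1\cap\mathcal N_2$. This cone has essential dimension at least three, which
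contradicts Theorem \ref{volume}. So the $V_j$ are bounded for thick $j$, and Theorem
\ref{annulus} with $D=3$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simp}]
Let $A_0=\{r<e^{3/5}\}$, and let $A_j=\{|\log r-j|<3/5\}$ for $j\geq1$. These open sets
cover $M$, and only consecutive ones meet. For $j\geq1$ we have
$A_j\subset\{R_j/2<r<2R_j\}$. We count the index $0$ as thick.

We give each index $j$ a rank, and cover $A_j$ by finitely many \emph{pieces of level $j$}.
\begin{itemize}
\item If $j$ is thick, it has rank $3$, and the only piece is $A_j$.
\item If $j$ is thin and even, it has rank $2$. We choose an $(\alpha_1,\lambda_1)$-family
$\mathcal O_j$ at scale $R_j$.
\item If $j$ is thin and odd, it has rank $1$. We choose an $(\alpha_2,\lambda_2)$-family
$\mathcal O_j$ at scale $R_j$.
\end{itemize}
In the last two cases the pieces are the non-empty sets $O\cap A_j$, indexed by
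$O\in\mathcal O_j$. Consecutive indices have different ranks unless both are thick. A set in
$\mathcal O_j$ is too small to meet both $A_{j-1}$ and $A_{j+1}$.

Suppose that a piece $P$ of level $j$ meets $A_k$, where $k=j\pm1$ has higher rank than $j$.
We then \emph{attach} $P$ to a piece of level $k$, as follows. If $k$ is thick, we attach it
to $A_k$. Otherwise $j$ has rank $1$ and $k$ has rank $2$. In this case $P$ has diameter at
most $e\alpha_2R_k<\lambda_1R_k$, so $P\subset O$ for some $O\in\mathcal O_k$. We choose one
such $O$ and attach $P$ to $O\cap A_k$. This $O$ meets $A_j$, so it does not meet the
annulus on the other side of $A_k$. Hence a piece to which something is attached is never
attached itself.

For each unattached piece, take its union with all the pieces attached to it. These unions
form a cover $\mathcal U$ of $M$ by relatively compact open sets. We give each union the
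level of its unattached piece. There are finitely many at each level.

\smallskip
\noindent{\bf Claim 1:} no point $y$ lies in more than three members of $\mathcal U$.

If $y$ lies in only one $A_j$, it lies in at most three pieces. If it lies in
$A_j\cap A_k$ with $j\neq k$ both thick, it lies in two pieces. In the remaining case
$y\in A_j\cap A_k$, where $k$ has higher rank than $j$. Every piece $P$ of level $j$
containing $y$ is then attached to a piece of level $k$. That piece also contains $y$, since
it is either $A_k$, or $O\cap A_k$ with $P\subset O$. So every member containing $y$ comes
from a piece of level $k$ containing $y$, and there are at most three of these.

\smallskip
Let $W_0=M$, and let $W_j=M\setminus\bar B_{\ep R_j}(p)$ for $j\geq1$, with $\ep$ from Lemma
\ref{thick}.

\smallskip
\noindent{\bf Claim 2:} a member of $\mathcal U$ of level $j$ is contained in $W_j$ and is
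virtually nilpotent in $W_j$.

The member of level $0$ is bounded, so Lemma \ref{margulis} applies with $s$ large. If
$j\geq1$ is thick, the member lies in $\{R_j/3<r<3R_j\}$, and Lemma \ref{thick} applies. If
$j$ is thin, the member lies in a set of $\mathcal O_j$ which contains a point $y\in A_j$.
So it lies in $B_{\sigma R_j/4}(y)$. Since $B_{R_j/4}(y)\subset W_j$, Lemma \ref{margulis}
applies again.

\smallskip
The sets $W_j$ have compact complements, and a bounded set meets only finitely many of them.
Each is used for finitely many members of $\mathcal U$. So Theorem \ref{FM} gives $\|M\|=0$.
\end{proof}

\section{Applications}\label{secapp}

\begin{proof}[Proof of Theorem \ref{main}]
The universal cover also belongs to $\W(3,N)$, so we may assume that $M$ is simply
connected. If $M$ is compact, it is diffeomorphic to $\Sp^3$ by G.~Perelman's solution of
the Poincar\'e conjecture (see \cite{MT}).

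If $M$ has at least two ends, it contains a line. By the weighted splitting theorem
\cite{FLZ} it is isometric to $\Sigma\times\R$. The surface $\Sigma$ is simply connected,
and it is compact because $M$ has more than one end. So $\Sigma$ is a sphere.

Finally let $M$ have exactly one end. As $H^1(M;\mathbb Z)=0$, this implies
$H^1_c(M;\mathbb Z)=0$. By Poincar\'e duality $H_2(M;\mathbb Z)=0$. Also
$H_3(M;\mathbb Z)=0$, since $M$ is open. So $M$ is contractible. By Theorems \ref{simp} and
\ref{BF} it is homeomorphic to $\R^3$. It is then diffeomorphic to $\R^3$, by uniqueness of
smooth structures in dimension three.
\end{proof}

\begin{proof}[Proof of Corollary \ref{action}]
Give $Y/G$ the quotient metric, which is complete, and the push-forward of the Riemannian
measure of $Y$. By \cite{Lo} (see also \cite{GKMS}) this weighted manifold satisfies
$\Ric_f^N\geq0$ for every $N>\dim Y$. Now apply Theorem \ref{main}.
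\end{proof}

\appendix
\section{Comparison estimates on weighted manifolds}\label{app}

Consider a weighted $n$-manifold with $\Ric_f^N\geq0$, which need not be complete. The
Bochner formula gives
\begin{equation}\label{bochner}
\Gamma_2(u):=\tfrac12L|\nabla u|^2-\langle\nabla u,\nabla Lu\rangle
\geq|\nabla^2u|^2+\frac{\langle\nabla f,\nabla u\rangle^2}{N-n}\geq\frac{(Lu)^2}N .
\end{equation}

Let $B_s(y)$ be a ball with compact closure, and let $d=\dist(y,\cdot)$. On this ball
$Ld^2\leq2N$ in the barrier sense, and
\begin{equation}\label{BG}
t^{-N}\mu(B_t(y))\ \text{ is non-increasing for }0<t\leq s;
\end{equation}
see \cite{Qi,Lo}. By It\^o's formula for the radial process \cite[Section 3.5]{Hs}, the
process $d^2(Z_t)-2Nt$ is a supermartingale until $Z$ leaves the ball. So
\begin{equation}\label{exit}
\Prob_y\big(Z\text{ leaves }B_s(y)\text{ by time }t\big)\leq2Nt/s^2 .
\end{equation}

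If $u$ is a bounded solution of $\partial_tu=Lu$ on $B_s(y)\times[t-s^2,t]$, then
\begin{equation}\label{bernstein}
|\nabla u|(y,t)\leq\frac Cs\sup|u| .
\end{equation}
We recall Bernstein's argument for this. Take a cut-off function $0\leq\eta\leq1$ of $d$ and
of time, which vanishes near the parabolic boundary and equals $1$ at $(y,t)$. Since
$Ld^2\leq2N$, it can be chosen with $|\nabla\eta|^2\leq Cs^{-2}$ and
$(\partial_t-L)\eta\leq Cs^{-2}$ in the barrier sense. Then \eqref{bochner} gives
\[
(\partial_t-L)(\eta^2|\nabla u|^2)\leq Cs^{-2}|\nabla u|^2,
\qquad\text{while}\qquad(\partial_t-L)u^2=-2|\nabla u|^2 .
\]
The maximum principle, applied to $\eta^2|\nabla u|^2+Cs^{-2}u^2$, proves \eqref{bernstein}.

If the manifold is complete, then the diffusion exists for all time, and its heat kernel
with respect to $\mu$ satisfies
\begin{equation}\label{gauss}
p_t(y,z)\leq\frac C{\mu(B_{\sqrt t}(z))}\exp\Big(-\frac{\dist(y,z)^2}{5t}\Big);
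\end{equation}
see \cite{LY,JLZ}.

\end{document}
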